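\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\DUR}{\Delta_{(r)}(\vk u)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Corr}{\operatorname{Corr}}

\begin{document}

\title[A Sharp Normal Comparison Inequality]{A Sharp Normal Comparison Inequality for Order Statistics and Arbitrary Row Events of Gaussian Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We show that the inequality of Li and Shao which compares a Gaussian vector with an independent one remains true, with the same constants, for order statistics of Gaussian arrays, and even for arbitrary events of the rows. One only has to replace thresholds by normal quantiles of the row events, and correlations by canonical correlations. No structure is imposed on the covariance, and the underlying pairwise bound is optimal for every rank and every number of columns. For two general arrays we refine the inequality of D\c{e}bicki, Hashorva, Ji and Ling to a rank-dependent one, without assuming independent columns. As an application we obtain a form of Berman's limit theorem which is uniform in the rank and the number of columns.

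{\bf Key Words:} normal comparison inequality; order statistics; canonical correlation; Borell's inequality; Shearer's polynomial; Berman's condition.

\section{Introduction}

Much of Gaussian extreme value theory rests on estimating the effect of dependence by a sum over pairs of coordinates. Such estimates go back to Slepian \cite{Slepian} and Berman \cite{Berman}; see \cite{LLR,Pit} for their many uses. Write $\Phi$ and $\phi$ for the $N(0,1)$ distribution function and density. For a Gaussian vector $(\xi_1,\ldots,\xi_d)$ with $N(0,1)$ components and correlations $\sigma_{il}$, Theorem 2.1 of Li and Shao \cite{LiShao} gives
\begin{equation}\label{LS}
\Big|\pk{\xi_i\le u_i,\ 1\le i\le d}-\prod_{i=1}^d\Phi(u_i)\Big|
\le\frac1{2\pi}\sum_{i<l}\arcsin|\sigma_{il}|\,\exp\Big(-\frac{u_i^2+u_l^2}{2(1+|\sigma_{il}|)}\Big).
\end{equation}

Our subject is the analogous problem for arrays. Let $\X=(X_{ij})$ and $\Y=(Y_{ij})$ be standard Gaussian $d\times n$ arrays, i.e., each has jointly Gaussian $N(0,1)$ entries. Their covariance matrices are $\Sigma^{(1)}$ and $\Sigma^{(0)}$, with entries $\sigma^{(\kappa)}_{ij,lk}$ and $n\times n$ blocks $\Sigma^{(\kappa)}_{il}=(\sigma^{(\kappa)}_{ij,lk})_{j,k}$. We denote by $\vk X_i$ the $i$th row of $\X$ and by $X_{i(1)}\le\cdots\le X_{i(n)}$ its ordered entries, similarly for $\Y$, and put
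\[
\DUR=\pk{X_{i(r)}\le u_i,\ 1\le i\le d}-\pk{Y_{i(r)}\le u_i,\ 1\le i\le d},\qquad \vk u\in\R^d.
\]
D\c{e}bicki, Hashorva, Ji and Ling \cite[Theorem 2.1]{DHJL} proved that
\begin{equation}\label{DHJL}
|\DUR|\le\sum_{i\le l}B_{il},\qquad
B_{il}=\frac1{2\pi}\sum_{j,k}\big|\arcsin\sigma^{(1)}_{ij,lk}-\arcsin\sigma^{(0)}_{ij,lk}\big|\exp\Big(-\frac{u_i^2+u_l^2}{2(1+\rho_{ij,lk})}\Big).
\end{equation}
Here $\rho_{ij,lk}=\max_\kappa|\sigma^{(\kappa)}_{ij,lk}|$, and the inner sum is restricted to $j<k$ when $i=l$. If corresponding rows have the same law, that is,
\begin{equation}\label{rows}
\Sigma^{(1)}_{ii}=\Sigma^{(0)}_{ii},\qquad 1\le i\le d,
\end{equation}
they also showed that $\DUR\le\sum_{i<l}B^+_{il}$, where $B_{il}^+$ has positive parts in place of the absolute values. As they point out, these bounds do not involve $r$. Their rank-dependent bound \cite[Theorem 2.4]{DHJL} requires independent, identically distributed columns and $u=\min_iu_i>0$, and it carries the factor $n\binom{n-1}{r-1}^2u^{-2(n-r)}$.

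We shall see that the rank, the number of columns and the dependence within rows can all be absorbed into the quantities
\begin{equation}\label{vrho}
v_i=\Phi^{-1}\big(\pk{X_{i(r)}\le u_i}\big),\qquad
\rho_{il}(\X)=\sup_{\vk a,\vk b\in\R^n}\Corr(\vk a^\top\vk X_i,\vk b^\top\vk X_l).
\end{equation}
The second one is the first canonical correlation of two rows; the correlation with a constant is taken to be $0$. Our principal result, Theorem \ref{T1}, implies that if \eqref{rows} holds and $\Y$ has independent rows, then
\begin{equation}\label{clean}
|\DUR|\le\frac1{2\pi}\sum_{i<l}\arcsin\big(\rho_{il}(\X)\big)\exp\Big(-\frac{v_i^2+v_l^2}{2(1+\rho_{il}(\X))}\Big)
\end{equation}
for all $n$, $r$ and $\vk u$. For $n=1$ this is exactly \eqref{LS}. Moreover, the events $\{X_{i(r)}\le u_i\}$ may be replaced by arbitrary events $\{\vk X_i\in A_i\}$, with no monotonicity or convexity. Theorem \ref{T2} deals with two arbitrary arrays. It contains \eqref{DHJL}, and gives for each $B_{il}$ a rank-dependent alternative.

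The closest earlier results come from Gaussian noise stability. For $d=2$, the assertion of Theorem \ref{T1} on arbitrary events is Borell's inequality \cite{Borell} in its form for canonical correlations; see \cite{Ledoux,Muirhead}. Extending work of Isaksson and Mossel \cite{IM}, Neeman \cite{Neeman} proved that parallel half-spaces maximize the probability of $\cap_i\{\vk X_i\in A_i\}$ when the columns are independent copies of a vector with non-negative correlations. This yields our upper bound in that case. In general there is no system of parallel half-spaces to compare with, because neither the numbers $\rho_{il}(\X)$ nor their negatives need form a correlation matrix. We overcome this by combining the method of \cite{MN,Neeman} with a minimum over subsets of rows for the upper bound, and with a maximum over graphs for the lower bound. The latter uses the polynomials from Shearer's work \cite{Shearer} on the Lov\'asz local lemma; see also \cite{SS}. Bounds of a different kind, in terms of the largest difference of covariances, can be found in \cite{Ding,PT}.

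Section 2 states the main results and Section 3 the limit theorem. The theorems are proved in Section 4, and the Appendix contains two counterexamples.

\section{Main Results}

Let $\varphi(\cdot,\cdot;s)$ be the bivariate standard normal density with correlation $s$. Besides $\rho_{il}(\X)$ we use its one-sided versions
\[
\rho^{\pm}_{il}(\X)=\sup_{\vk a,\vk b\in[0,\infty)^n}\pm\Corr(\vk a^\top\vk X_i,\vk b^\top\vk X_l)\ \in[0,\rho_{il}(\X)].
\]
Densities and exponentials which involve an infinite $v_i$ are read as $0$.

\begin{theo}\label{T1}
Let $\X$ be a standard Gaussian $d\times n$ array, and let $A_1,\ldots,A_d\subset\R^n$ be Borel sets with $\pk{\vk X_i\in A_i}=\Phi(v_i)$. Then, with $\rho_{il}=\rho_{il}(\X)$,
\begin{equation}\label{main}
-\sum_{i<l}\int_{-\rho_{il}}^0\varphi(v_i,v_l;s)\,ds
\le\pk{\cap_{i=1}^d\{\vk X_i\in A_i\}}-\prod_{i=1}^d\Phi(v_i)
\le\sum_{i<l}\int_0^{\rho_{il}}\varphi(v_i,v_l;s)\,ds.
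\end{equation}
If $A_i=\{\vk z:z_{(r)}\le u_i\}$ for all $i$, then $\rho_{il}$ may be replaced by $\rho^-_{il}(\X)$ on the left and by $\rho^+_{il}(\X)$ on the right.
\end{theo}

Inequality \eqref{clean} follows from the elementary estimate
\begin{equation}\label{dens}
\varphi(v,w;s)\le\frac1{2\pi\sqrt{1-s^2}}\exp\Big(-\frac{v^2+w^2}{2(1+|s|)}\Big).
\end{equation}
Applying the upper bound to $\X$ and the lower bound to $\Y$, we obtain a comparison of two arrays.

\begin{korr}\label{C1}
Under \eqref{rows}, for all $1\le r\le n$ and $\vk u\in\R^d$, with $v_i$ as in \eqref{vrho},
\[
\DUR\le\sum_{i<l}\int_{-\rho^-_{il}(\Y)}^{\rho^+_{il}(\X)}\varphi(v_i,v_l;s)\,ds.
\]
\end{korr}

\begin{remark}
a) The function summed on either side of \eqref{main} cannot be decreased at any value of $(v_i,v_l,\rho_{il})$, for any $n$ and $r$. Indeed, let $d=2$ and let all columns coincide, with correlation $\pm\rho$ between the rows. By Plackett's identity \eqref{K} below, the corresponding inequality is then an equality.

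b) For medians ($n=2r-1$) at $\vk u=\vk 0$, with i.i.d.\ columns in $\X$ and independent entries in $\Y$, the bound \eqref{DHJL} is exactly $n$ times the bound \eqref{clean}.

c) Let $\Sigma^{(1)}_{il}=\sigma_{il}\Lambda$, where $\Lambda$ has unit diagonal and all other entries equal to $\gamma\in[0,1)$. Then $\rho_{il}(\X)=|\sigma_{il}|$, and $v_i^2/u_i^2\to(n-r+1)/(1+(n-r)\gamma)$ as $u_i\to\infty$. At high levels \eqref{clean} thus improves the exponent in \eqref{DHJL} by this factor.
\end{remark}

If both arrays have dependent rows, one also wants a bound which is small when the blocks $D_{il}=\Sigma^{(1)}_{il}-\Sigma^{(0)}_{il}$ are small. For an $n\times n$ matrix $M$, let $\|M\|_{il}\in[0,\infty]$ be the infimum of all $c\ge0$ such that
\begin{equation}\label{norm}
2|\vk a^\top M\vk b|\le c\big(\vk a^\top\Sigma^{(\kappa)}_{ii}\vk a+\vk b^\top\Sigma^{(\kappa)}_{ll}\vk b\big),\qquad\vk a,\vk b\in\R^n,\ \kappa=0,1.
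\end{equation}
This is the operator norm when the entries within each row are independent. We write $|M|$ and $M^+$ for the entrywise absolute value and positive part. Let $\mathcal Z^t$ be a standard Gaussian array with covariance $\Sigma^t=t\Sigma^{(1)}+(1-t)\Sigma^{(0)}$, and set
\[
\bar v_i=\inf_{0\le t\le1}\big|\Phi^{-1}\big(\mathbb P\{Z^t_{i(r)}\le u_i\}\big)\big|,\qquad p_i=1-\Phi(\bar v_i),\qquad
\bar\rho_{il}=\max(\rho_{il}(\X),\rho_{il}(\Y)).
\]
Under \eqref{rows} we simply have $\bar v_i=|v_i|$. Finally, put
\[
T_{ii}=4n^{3/2}\,\big\||D_{ii}|\big\|_{ii}\;p_i\ln\frac e{p_i},\qquad
T_{il}=\frac{\big\||D_{il}|\big\|_{il}}{2\pi(1-\bar\rho_{il})}\exp\Big(-\frac{\bar v_i^2+\bar v_l^2}{2(1+\bar\rho_{il})}\Big),\quad i<l,
\]
and define $T_{il}^+$, $i<l$, with $D_{il}^+$ in place of $|D_{il}|$. These quantities are $\infty$ if the norm is infinite or if $1-\bar\rho_{il}$ vanishes in the denominator, and $p\ln(e/p)=0$ at $p=0$.

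\begin{theo}\label{T2}
Let $\X$ and $\Y$ be standard Gaussian $d\times n$ arrays.

a) For all $1\le r\le n$ and $\vk u\in\R^d$,
\begin{equation}\label{two}
|\DUR|\le\sum_{i\le l}\min(B_{il},T_{il}).
\end{equation}
Under \eqref{rows} we also have $\DUR\le\sum_{i<l}\min(B^+_{il},T^+_{il})$.

b) Suppose that \eqref{rows} holds and that, for some $\lambda\in(0,1]$, both matrices $\Sigma^{(\kappa)}-\lambda\operatorname{diag}(\Sigma^{(\kappa)}_{11},\ldots,\Sigma^{(\kappa)}_{dd})$ are positive semidefinite. Then, for all Borel sets $A_i$ with $\pk{\vk X_i\in A_i}=\Phi(v_i)$,
\[
\big|\pk{\cap_i\{\vk X_i\in A_i\}}-\pk{\cap_i\{\vk Y_i\in A_i\}}\big|
\le\frac1{2\pi\lambda}\sum_{i<l}\|D_{il}\|_{il}\exp\Big(-\frac{v_i^2+v_l^2}{2(1+\bar\rho_{il})}\Big).
\]
\end{theo}

\begin{remark}
In the setting of \cite[Theorem 2.4]{DHJL}, where $\Sigma^{(\kappa)}_{il}=\sigma^{(\kappa)}_{il}\mathrm{Id}$ and $\bar\rho_{il}=\max_\kappa|\sigma_{il}^{(\kappa)}|$, part a) gives
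\[
\DUR\le\frac1{2\pi}\sum_{i<l}\frac{(\sigma^{(1)}_{il}-\sigma^{(0)}_{il})_+}{1-\bar\rho_{il}}\exp\Big(-\frac{v_i^2+v_l^2}{2(1+\bar\rho_{il})}\Big)
\]
for all $\vk u\in\R^d$, with a constant free of $n$ and $r$. For fixed $n$ and $u_i=u\to\infty$ the exponential rate is the one in \cite{DHJL}, although for $r<n$ the bound there has a better power of $u$ in front. The only explicit dependence on $n$ in our bounds is the factor $n^{3/2}$ in $T_{ii}$, which we do not claim to be optimal. These terms vanish under \eqref{rows}.
\end{remark}

The constant $1/(2\pi)$ in Theorem \ref{T2} is best possible, as is seen from $d=2$, $n=1$, $\sigma^{(0)}_{12}=0$ and $\sigma^{(1)}_{12}\downarrow0$. In view of \eqref{clean} one might hope to remove also the denominator $1-\bar\rho_{il}$, the entrywise absolute values, or the parameter $\lambda$. None of this is possible.

\begin{prop}\label{P1}
For each of the following two properties there is a sequence of pairs of arrays satisfying \eqref{rows}, with $n\to\infty$ and suitable $r$ and $\vk u$, which has the property and along which $\DUR$ has a positive limit:

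a) $d=2$, the columns are i.i.d., and $\big\||D_{12}|\big\|_{12}=1-\bar\rho_{12}\to0$;

b) $d=4$, $D_{il}=0$ unless $\{i,l\}=\{2,4\}$, and $\|D_{24}\|_{24}=\bar\rho_{24}=O(1/n)$.
\end{prop}

By a), the factor $(1-\bar\rho_{il})^{-1}$ cannot be replaced by one of smaller order. In particular, the difference of arcsines, which works for $n=1$, fails uniformly in $n$. By b), one cannot replace $|D_{il}|$ by $D_{il}$ in $T_{il}$, nor drop $\lambda$, even at the cost of a universal constant.

\section{A Uniform Limit Theorem}

Since \eqref{main} does not involve $n$, Berman's condition on the canonical correlations gives asymptotic independence simultaneously for all row events. For other limit theorems on extremes of functions of Gaussian sequences, based on hypercontractivity, see Bai and D\"uker \cite{BD}.

\begin{theo}\label{T3}
Let $\varrho(m)\in[0,1)$, $m\ge1$, satisfy $\varrho(m)\ln m\to0$. Then
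\[
\lim_{d\to\infty}\ \sup\Big|\pk{\vk X_i\in A,\ 1\le i\le d}-\pk{\vk X_1\in A}^d\Big|=0,
\]
where the supremum is over all $n$, all Borel sets $A\subset\R^n$, and all standard Gaussian $d\times n$ arrays with identically distributed rows and $\rho_{il}(\X)\le\varrho(l-i)$ for $i<l$.
\end{theo}

In particular, let $n$, $r$ and the law of a row vary with $d$ in any way, and let $F_d$ be the distribution function of $X_{1(r)}$, which is continuous. Then $-\ln\big(d(1-F_d(\max_{i\le d}X_{i(r)}))\big)$ converges in distribution to the Gumbel law.

\section{Proofs}

Below, $\vk N$ and $\vk N'$ are standard normal vectors, independent of each other and of everything else, and $[d]=\{1,\ldots,d\}$. A function is called smooth if it is bounded and has bounded derivatives of all orders. For $\varepsilon>0$ we put
\begin{equation}\label{feps}
f_i^\varepsilon(\vk z)=\pk{(\vk z+\varepsilon\vk N)_{(r)}\le u_i},\qquad\vk z\in\R^n.
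\end{equation}
This function is smooth, has values in $(0,1)$ and is non-increasing in each coordinate. As $\varepsilon\to0$ it tends to $\ind\{z_{(r)}\le u_i\}$ whenever no $z_j$ equals $u_i$.

For $\rho\in[0,1)$, $x=\Phi(v)$ and $y=\Phi(w)$, Plackett's identity states that
\begin{equation}\label{K}
K_\rho(x,y):=\pk{\xi\le v,\eta\le w}-xy=\int_0^\rho\varphi(v,w;s)\,ds,
\end{equation}
where $(\xi,\eta)$ has density $\varphi(\cdot,\cdot;\rho)$. The function $K_\rho$ is continuous and non-negative on $[0,1]^2$ and vanishes on the boundary.

\begin{lem}\label{L1}
Let $K=K_\rho$, $x,y\in(0,1)$ and $\Pi\le1$, and suppose that
\[
K(x,y)\le\Pi\min\{x(1-y),\,y(1-x)\}.
\]
Then, for all $a,b\ge0$ and $q\le\rho\sqrt{ab}$, we have at $(x,y)$
\[
aK_{xx}+bK_{yy}+2q(\Pi+K_{xy})\le0.
\]
\end{lem}

\begin{proof}
Put $z=(w-\rho v)/\sqrt{1-\rho^2}$, $\varphi=\varphi(v,w;\rho)=\phi(v)\phi(z)/\sqrt{1-\rho^2}$ and $c=\varphi/(\phi(v)\phi(w))$. From $K_x=\Phi(z)-y$ and symmetry,
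\[
K_{xx}=-\frac{\rho\varphi}{\phi(v)^2},\qquad K_{yy}=-\frac{\rho\varphi}{\phi(w)^2},\qquad K_{xy}=c-1.
\]
Let $m=\min\{x(1-y),y(1-x)\}$. We claim that $K\ge(1-c)m$. The quantities $K,c,m$ are invariant under $(v,w)\mapsto(w,v)$ and $(v,w)\mapsto(-v,-w)$, so we may assume $v\ge|w|$. Then $m=y(1-x)$. Also $z\le w$, since $z\le w(1-\rho)/\sqrt{1-\rho^2}$ if $w\ge0$, and $z\le w/\sqrt{1-\rho^2}$ if $w<0$. As $\pk{\eta\le w\mid\xi=s}$ is non-increasing in $s$ and $\Phi/\phi$ is increasing,
\[
m-K=\pk{\xi>v,\eta\le w}\le(1-x)\Phi(z)\le(1-x)y\frac{\phi(z)}{\phi(w)}\le cm,
\]
which proves the claim. Together with the hypothesis it gives $1-c\le\Pi\le1$, that is, $0\le\Pi+K_{xy}\le c$. Hence
\[
aK_{xx}+bK_{yy}+2q(\Pi+K_{xy})\le-\rho\varphi\Big(\frac{\sqrt a}{\phi(v)}-\frac{\sqrt b}{\phi(w)}\Big)^2\le0.\qedhere
\]
\end{proof}

The next lemma is the Gaussian Jensen inequality of \cite{MN,Neeman,Ledoux}, adapted to functions which are not differentiable. Let $\mathcal C$ be a set of symmetric $d\times d$ matrices. We call a continuous function $U$ on $[0,1]^d$ \emph{$\mathcal C$-concave} if for each $\vk x\in(0,1)^d$ there is a $C^2$ function $\widetilde U$ on a neighbourhood of $\vk x$ such that
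\[
\widetilde U\ge U,\qquad\widetilde U(\vk x)=U(\vk x),\qquad\sum_{i,l}\Gamma_{il}\,\partial_i\partial_l\widetilde U(\vk x)\le0\quad\text{for all }\Gamma\in\mathcal C.
\]

\begin{lem}\label{L2}
Let $\X$ have covariance $\Sigma$, let $f_i:\R^n\to(0,1)$ be smooth, and put $h_i(t,\vk y_i)=\E f_i(\vk y_i+\sqrt{1-t}\vk X_i)$. Suppose that the matrix $(\nabla h_i^\top\Sigma_{il}\nabla h_l)_{i,l}$ belongs to $\mathcal C$ for all $t\in[0,1]$ and $\vk y\in\R^{dn}$. If $U$ is $\mathcal C$-concave, then
\[
\E\, U\big(f_1(\vk X_1),\ldots,f_d(\vk X_d)\big)\le U\big(\E f_1(\vk X_1),\ldots,\E f_d(\vk X_d)\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal L=\partial_t+\frac12\tr(\Sigma\nabla^2)$, $\vk h=(h_1,\ldots,h_d)$ and $W=U\circ\vk h$. The function $W(1,\cdot)$ is bounded and uniformly continuous. Given $\varepsilon>0$, choose a smooth $g$ with $W(1,\cdot)-\varepsilon\le g\le W(1,\cdot)$, and put $H(t,\vk y)=\E g(\vk y+\sqrt{1-t}\X)$. Then $\mathcal LH=0$ and $\mathcal Lh_i=0$. Since $\varepsilon$ is arbitrary, it suffices to show that $H(0,\vk0)\le W(0,\vk0)$.

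Suppose not, and let $\psi=|\vk y|^2+(1+\tr\Sigma)(1-t)$, so that $\mathcal L\psi=-1$. For small $\delta>0$ the function $W-H+\delta\psi$ attains a negative minimum over $[0,1]\times\R^{dn}$ at a point $(t_0,\vk y_0)$, and necessarily $t_0<1$. Take $\widetilde U$ for the point $\vk h(t_0,\vk y_0)$. Then $\widetilde U\circ\vk h-H+\delta\psi$ also has a local minimum at $(t_0,\vk y_0)$, so at this point
\[
0\le\mathcal L\big(\widetilde U\circ\vk h-H+\delta\psi\big)=\frac12\sum_{i,l}(\partial_i\partial_l\widetilde U)(\vk h)\,\nabla h_i^\top\Sigma_{il}\nabla h_l-\delta\le-\delta,
\]
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Put $\alpha_{il}=\beta_{il}=\rho_{il}(\X)$ for general sets, and $\alpha_{il}=\rho^+_{il}(\X)$, $\beta_{il}=\rho^-_{il}(\X)$ for order statistics. We may assume that these numbers are less than $1$. Indeed, let $\X'$ be independent of $\X$ and have independent rows with the same laws as those of $\X$. Passing to $\sqrt{1-\varepsilon}\X+\sqrt\varepsilon\X'$ multiplies $\alpha_{il}$ and $\beta_{il}$ by $1-\varepsilon$ and preserves the laws of the rows. The indicators of the row events then converge in $L^1$ as $\varepsilon\to0$, as one sees by approximating $\ind_{A_i}$ by continuous functions.

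Let $\mathcal C$ consist of the positive semidefinite matrices $\Gamma$ with
\[
-\beta_{il}\sqrt{\Gamma_{ii}\Gamma_{ll}}\le\Gamma_{il}\le\alpha_{il}\sqrt{\Gamma_{ii}\Gamma_{ll}},\qquad i<l.
\]
For general sets, the hypothesis of Lemma \ref{L2} holds for all smooth $f_i$. For order statistics it holds for $f_i=f_i^\varepsilon$, because then $-\nabla h_i\in[0,\infty)^n$. In both cases we can let $f_i(\vk X_i)\to\ind_{A_i}(\vk X_i)$ in $L^1$. Writing $\vk J=(\ind_{A_i}(\vk X_i))_{i\le d}$, we obtain
\begin{equation}\label{Jensen}
\E\,U(\vk J)\le U\big(\Phi(v_1),\ldots,\Phi(v_d)\big)\qquad\text{for every $\mathcal C$-concave }U.
\end{equation}

\underline{The upper bound.} For $S\subset[d]$ and $\vk x\in[0,1]^d$ define
\[
U_S(\vk x)=\prod_{i\in S}x_i+\sum_{i<l,\ i,l\in S}K_{\alpha_{il}}(x_i,x_l),\qquad U=\min_{S\subset[d]}U_S.
\]
Then $\prod_{i=1}^dx_i\le U\le U_{[d]}$. By \eqref{K} and \eqref{Jensen}, it is enough to show that $U$ is $\mathcal C$-concave.

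Fix $\vk x\in(0,1)^d$, let $S$ attain the minimum at $\vk x$, and take $\widetilde U=U_S$. For $i<l$ in $S$ put $\Pi_{il}=\prod_{s\in S\setminus\{i,l\}}x_s\le1$. The inequalities $U_S(\vk x)\le U_{S\setminus\{i\}}(\vk x)$ and $U_S(\vk x)\le U_{S\setminus\{l\}}(\vk x)$, together with $K_\rho\ge0$, give
\[
K_{\alpha_{il}}(x_i,x_l)\le\Pi_{il}\min\{(1-x_i)x_l,\ (1-x_l)x_i\}.
\]
Thus Lemma \ref{L1} applies to each pair in $S$. For $\Gamma\in\mathcal C$ it yields
\[
\sum_{i,l}\Gamma_{il}\,\partial_i\partial_lU_S(\vk x)=\sum_{i<l,\ i,l\in S}\Big(\Gamma_{ii}K_{xx}+\Gamma_{ll}K_{yy}+2\Gamma_{il}(\Pi_{il}+K_{xy})\Big)\le0,
\]
where the derivatives of $K=K_{\alpha_{il}}$ are taken at $(x_i,x_l)$.

\underline{The lower bound.} We identify a graph $G$ on $[d]$ with its set of edges, and write $G[i]$ for the set consisting of $i$ and its neighbours. For $\vk x\in[0,1]^d$ and $S\subset[d]$ consider Shearer's polynomial
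\[
q_G(S)=\sum_{\substack{F\subset S\\ F\text{ contains no edge of }G}}\ \prod_{i\in F}(x_i-1),
\qquad\text{and put}\quad\bar q_G=\Big(\min_{S\subset[d]}q_G(S)\Big)_+.
\]
For $i\in S$ we have $q_G(S)=q_G(S\setminus\{i\})-(1-x_i)\,q_G(S\setminus G[i])$. Hence, if $\bar q_G>0$, then
\begin{equation}\label{mono}
\bar q_G=q_G([d])\le q_G(S')\le q_G(S)\le q_G(\emptyset)=1\qquad\text{for }S\subset S'\subset[d].
\end{equation}
Let $k_{il}=K_{\beta_{il}}(x_i,1-x_l)$ for $i<l$, and define the continuous functions
\[
L_G(\vk x)=\bar q_G-\sum_{i<l,\ \{i,l\}\notin G}k_{il},\qquad L=\max_GL_G.
\]
The complete graph shows that $L\ge0$, and the empty graph shows that $L\ge\prod_ix_i-\sum_{i<l}k_{il}$. Since $q_G(\{i\})=x_i$, we have $L\le\min_ix_i$, and so $L(\vk J)\le\prod_iJ_i$. Moreover, $k_{il}=\int_{-\beta_{il}}^0\varphi(v_i,v_l;s)\,ds$ at $\vk x=(\Phi(v_i))_{i\le d}$. The lower bound will therefore follow from \eqref{Jensen} once we show that $-L$ is $\mathcal C$-concave.

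Fix $\vk x\in(0,1)^d$. If $L(\vk x)=0$, take $\widetilde U=0$. Otherwise let $G$ attain the maximum at $\vk x$ and take $\widetilde U=-L_G$. Near $\vk x$ we have $\bar q_G>0$, so $\bar q_G=q_G([d])$ and $L_G$ is $C^2$. The polynomial $q_G([d])$ is affine in each variable, and $\partial_i\partial_lq_G([d])=0$ for $\{i,l\}\in G$. Now let $i<l$ and $\{i,l\}\notin G$. Then
\[
\Pi_{il}:=\partial_i\partial_lq_G([d])=q_G(R)\in(0,1],\qquad R=[d]\setminus(G[i]\cup G[l]).
\]
We need two bounds on $k_{il}$. First, $L_G(\vk x)>0$ and \eqref{mono} give
\begin{equation}\label{k1}
k_{il}\le q_G([d])\le q_G(R\cup\{i,l\})=x_ix_l\,\Pi_{il}.
\end{equation}
Second, let $G'$ be $G$ with the edge $\{i,l\}$ added, so that
\[
q_{G'}([d])=q_G([d])-(1-x_i)(1-x_l)\Pi_{il}.
\]
We claim that $\bar q_{G'}\ge q_{G'}([d])$ at $\vk x$. This is clear unless $q_{G'}([d])>0$. In that case let the $i$th coordinate decrease from $1$ to $x_i$, the others being fixed. At the start $q_{G'}(S)=q_G(S\setminus\{i\})>0$ for every $S$. The affine function $q_{G'}([d])$ is thus positive at both ends of the segment, and so is at least some $c>0$ on it. By \eqref{mono}, the continuous function $\bar q_{G'}$ takes no value in $(0,c)$ on the segment. It starts positive, hence stays positive, and the claim follows from \eqref{mono}. Now $L_{G'}(\vk x)\le L_G(\vk x)$ gives
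\begin{equation}\label{k2}
k_{il}\le q_G([d])-\bar q_{G'}\le(1-x_i)(1-x_l)\,\Pi_{il}.
\end{equation}
Inequalities \eqref{k1} and \eqref{k2} are precisely the hypothesis of Lemma \ref{L1} for $K=K_{\beta_{il}}$ at the point $(x_i,1-x_l)$. With the derivatives taken at that point, we get for $\Gamma\in\mathcal C$
\[
-\sum_{i,l}\Gamma_{il}\,\partial_i\partial_lL_G(\vk x)=\sum_{i<l,\ \{i,l\}\notin G}\Big(\Gamma_{ii}K_{xx}+\Gamma_{ll}K_{yy}+2(-\Gamma_{il})(\Pi_{il}+K_{xy})\Big)\le0.\qedhere
\]
\end{proof}

For Theorem \ref{T2} we use the Gaussian isoperimetric function $I=\phi\circ\Phi^{-1}$, which is concave on $[0,1]$. The first inequality below is due to Bakry and Ledoux \cite{BL}. The process $V(t,\vk B_t)$ in the proof of the second was used by Eldan \cite{Eldan} in his study of noise stability.

\begin{lem}\label{L3}
Let $f:\R^m\to[0,1]$ be Borel with $\E f(\vk N)=\Phi(v)$, and let $h(t,\vk y)=\E f(\vk y+\sqrt{1-t}\vk N)$. For $t,\rho\in[0,1)$,
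\[
|\nabla h(t,\vk y)|\le\frac{I(h(t,\vk y))}{\sqrt{1-t}},\qquad
\E\,I\big(h(\rho,\sqrt\rho\vk N)\big)^2\le\frac1{2\pi}\exp\Big(-\frac{v^2}{1+\rho}\Big).
\]
\end{lem}

\begin{proof}
We may assume that $v$ is finite, so that $0<h<1$. For a unit vector $\vk e$,
\[
\sqrt{1-t}\,\vk e^\top\nabla h=\E\big[f(\vk y+\sqrt{1-t}\vk N)\,\vk e^\top\vk N\big]\le\E\big[\ind\{\vk e^\top\vk N\ge-\Phi^{-1}(h)\}\,\vk e^\top\vk N\big]=I(h),
\]
since the two weights lie in $[0,1]$ and have the same mean. Thus $V=\Phi^{-1}(h)$ satisfies $|\nabla V|^2\le1/(1-t)$. The heat equation for $h$ gives $(\partial_t+\frac12\Delta)V=\frac12V|\nabla V|^2$. For $0\le t\le\rho$ let
\[
a(t)=\Big(2-\frac{1-\rho}{1-t}\Big)^{-1},\qquad\text{so that}\quad a(0)=\frac1{1+\rho},\quad a(\rho)=1,\quad a'=\frac{2a^2-a}{1-t}>0.
\]
Then
\[
\big(\partial_t+\tfrac12\Delta\big)e^{-aV^2}=e^{-aV^2}\Big(-a'V^2+(2a^2-a)V^2|\nabla V|^2-a|\nabla V|^2\Big)\le0.
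\]
For a standard Brownian motion $\vk B$, the bounded process $\exp(-a(t)V(t,\vk B_t)^2)$ is therefore a supermartingale. Compare its means at $t=\rho$ and $t=0$, and use $I(h)^2=e^{-V^2}/(2\pi)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
For smooth $f_i:\R^n\to[0,1]$, the usual Gaussian interpolation gives
\begin{equation}\label{interp}
\E\prod_if_i(\vk X_i)-\E\prod_if_i(\vk Y_i)=\sum_{i\le l}\int_0^1E_{il}(t)\,dt,
\end{equation}
where, with each $f_s$ and its derivatives evaluated at $\vk Z^t_s$,
\[
E_{ii}(t)=\frac12\E\Big[\tr(D_{ii}\nabla^2f_i)\prod_{s\ne i}f_s\Big],\qquad
E_{il}(t)=\E\Big[\nabla f_i^\top D_{il}\nabla f_l\prod_{s\ne i,l}f_s\Big],\quad i<l.
\]

a) Take $f_i=f_i^\varepsilon$ from \eqref{feps}, so that the left side of \eqref{interp} tends to $\DUR$ as $\varepsilon\to0$. We estimate each integral in two ways.

Fix $t$ and write $\vk Z_i^t=P_i\vk\xi_i$, where $P_i$ has full column rank and $\vk\xi_i$ is standard normal. Inequality \eqref{norm} is linear in the covariance, so it holds for $\Sigma^t$ as well. If $\|M\|_{il}<\infty$, rescaling $\vk a$ and $\vk b$ gives $|\vk a^\top M\vk b|\le\|M\|_{il}|P_i^\top\vk a||P_l^\top\vk b|$. Hence
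\begin{equation}\label{factor}
M=P_i\widetilde MP_l^\top\qquad\text{with}\quad\|\widetilde M\|_{\rm op}\le\|M\|_{il}.
\end{equation}
The same linearity shows that $\|\E\vk\xi_i\vk\xi_l^\top\|_{\rm op}\le\bar\rho_{il}$ for $i<l$.

\underline{The bounds $T_{il}$ and $T_{il}^+$ for $i<l$.} All partial derivatives of $f_i$ and $f_l$ are non-positive. Therefore $\E[\nabla f_i^\top M\nabla f_l]$ bounds $|E_{il}(t)|$ if $M=|D_{il}|$, and bounds $E_{il}(t)$ if $M=D_{il}^+$. Assume $\rho=\bar\rho_{il}<1$ and $\|M\|_{il}<\infty$. In law,
\[
(\vk\xi_i,\vk\xi_l)=(\vk\eta_i,\vk\eta_l)+\sqrt{1-\rho}\,(\vk N,\vk N'),
\]
where $\vk\eta_i,\vk\eta_l$ are jointly Gaussian, each has covariance $\rho\,\mathrm{Id}$, and $\E\vk\eta_i\vk\eta_l^\top=\E\vk\xi_i\vk\xi_l^\top$. Let $h_i$ be the function of Lemma \ref{L3} for $f_i\circ P_i$, and let $\Phi(w_i)=\E f_i(\vk Z_i^t)$. By conditioning on $(\vk\eta_i,\vk\eta_l)$, the Cauchy--Schwarz inequality and Lemma \ref{L3},
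\[
\E\big[\nabla f_i^\top M\nabla f_l\big]=\E\big[\nabla h_i(\rho,\vk\eta_i)^\top\widetilde M\,\nabla h_l(\rho,\vk\eta_l)\big]
\le\frac{\|M\|_{il}}{2\pi(1-\rho)}\exp\Big(-\frac{w_i^2+w_l^2}{2(1+\rho)}\Big).
\]
For each $t$ we have $\lim_{\varepsilon\to0}|w_i|\ge\bar v_i$. Bounded convergence in $t$ gives $T_{il}$ and $T_{il}^+$.

\underline{The bound $T_{ii}$.} Let $\nu=\#\{j:z_j+\varepsilon N_j\le u_i\}$, let $\nu_{jk}$ be the same count with $j$ and $k$ omitted, and put $b_i(z)=\varepsilon^{-1}\phi((u_i-z)/\varepsilon)$. For any function $\chi$ and $j\ne k$,
\begin{equation}\label{second}
\partial_{z_j}\partial_{z_k}\E\chi(\nu)=b_i(z_j)b_i(z_k)\,\E\big[\chi(\nu_{jk}+2)-2\chi(\nu_{jk}+1)+\chi(\nu_{jk})\big].
\end{equation}
The function $f_i$ corresponds to $\chi(m)=\ind\{m\ge r\}$, whose second difference is $\ind\{m=r-2\}-\ind\{m=r-1\}$. The absolute value of this is the second difference of each of
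\[
(m-r)_++(m-r+1)_+\qquad\text{and}\qquad(r-m)_++(r-1-m)_+.
\]
On $\{0,\ldots,n\}$ these two functions are at most $2n\chi$ and $2n(1-\chi)$, respectively. Choosing the appropriate one, we find a smooth $g:\R^n\to[0,1]$ with
\[
|\partial_j\partial_kf_i|\le2n\,\partial_j\partial_kg\quad(j\ne k),\qquad\mu:=\E g(\vk Z_i^t)\le1-\Phi(|w_i|).
\]
Let $M=|D_{ii}|$, which has zero diagonal, and assume $0<\delta:=\|M\|_{ii}<\infty$, the other cases being trivial. By \eqref{factor} and two integrations by parts,
\[
|E_{ii}(t)|\le n\,\E\tr\big(M\nabla^2g(\vk Z_i^t)\big)=4n^{3/2}\delta\,\E\big[g(\vk Z_i^t)\,Q\big],\qquad
Q=\frac{\vk\xi_i^\top\widetilde M\vk\xi_i-\tr\widetilde M}{4\sqrt n\,\delta}.
\]
In law $Q=\sum_j\theta_j(N_j^2-1)$ with $\sum_j\theta_j^2\le1/16$, so $\ln\E e^Q\le\sum_j\theta_j^2/(1-2|\theta_j|)\le1$. Jensen's inequality for the probability density $g/\mu$ gives $\E[gQ]\le\mu\ln(\E[ge^Q]/\mu)\le\mu\ln(e/\mu)$. The last expression increases in $\mu\in(0,1]$, and letting $\varepsilon\to0$ gives $T_{ii}$.

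\underline{The bounds $B_{il}$ and $B_{il}^+$.} This is the argument of \cite{DHJL}. We have $|\partial_jf_i|\le b_i(z_j)$, and $|\partial_j\partial_kf_i|\le b_i(z_j)b_i(z_k)$ for $j\ne k$ by \eqref{second}. For $(i,j)\ne(l,k)$, the mean of $b_i(Z^t_{ij})b_l(Z^t_{lk})$ is the value at $(u_i,u_l)$ of a centered normal density with variances $1+\varepsilon^2$ and covariance $s=\E Z^t_{ij}Z^t_{lk}$. By \eqref{dens} it is at most
\[
\frac1{2\pi\sqrt{1-s^2}}\exp\Big(-\frac{u_i^2+u_l^2}{2(1+\varepsilon^2+\rho_{ij,lk})}\Big).
\]
Multiply by the $(j,k)$ entry of $|D_{il}|$ or $D_{il}^+$ when it is non-zero, integrate in $t$, sum over $j,k$ and let $\varepsilon\to0$. This gives $B_{il}$ and $B^+_{il}$. Since $E_{ii}=0$ under \eqref{rows}, both claims in a) follow.

b) By \eqref{rows}, a linear change of variables in each row, the same for both arrays, reduces us to the case where every row is a standard normal vector, of a dimension which may depend on $i$. Then $\|D_{il}\|_{il}$ is the operator norm and $\Sigma^t-\lambda\,\mathrm{Id}$ is positive semidefinite. In particular $\rho:=\bar\rho_{il}\le1-\lambda$.

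Let $(\vk\zeta_i^t)_{i\le d}$ be centered Gaussian with covariance $\Sigma^t-\lambda\,\mathrm{Id}$, let $h_i$ be the function of Lemma \ref{L3} for $\ind_{A_i}$, and put $f_i=h_i(1-\lambda,\cdot)$. The two probabilities to be compared are the values of $\E\prod_if_i(\vk\zeta_i^t)$ at $t=1$ and $t=0$. So their difference is given by the right side of \eqref{interp}, with $\vk\zeta_i^t$ in place of $\vk Z_i^t$. In law $(\vk\zeta_i^t,\vk\zeta_l^t)=(\vk\eta_i,\vk\eta_l)+\sqrt{1-\lambda-\rho}\,(\vk N,\vk N')$, with $\vk\eta_i,\vk\eta_l$ as above. By the first inequality of Lemma \ref{L3} and the concavity of $I$,
\[
|E_{il}(t)|\le\frac{\|D_{il}\|_{il}}\lambda\,\E\big[I(f_i(\vk\zeta_i^t))\,I(f_l(\vk\zeta_l^t))\big]
\le\frac{\|D_{il}\|_{il}}\lambda\,\E\big[I(h_i(\rho,\vk\eta_i))\,I(h_l(\rho,\vk\eta_l))\big].
\]
The Cauchy--Schwarz inequality and the second inequality of Lemma \ref{L3} finish the proof.
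\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Fix $\tau>0$ and, for $d>2\tau$, define $w_d>0$ by $1-\Phi(w_d)=\tau/d$. Then $w_d^2=O(\ln d)$ and $e^{-w_d^2}=O(d^{-2}\ln d)$. If $\pk{\vk X_1\notin A}\le\tau/d$, then by Theorem \ref{T1} and \eqref{dens} the difference in question is at most
\[
\epsilon_d=\frac d4\sum_{m=1}^{d}\varrho(m)\exp\Big(-\frac{w_d^2}{1+\varrho(m)}\Big).
\]
We split this sum as in \cite{Berman}. Let $\varrho_*=\sup_m\varrho(m)<1$ and $0<a<(1-\varrho_*)/(1+\varrho_*)$. The terms with $m\le d^a$ contribute $O(d^{1+a-2/(1+\varrho_*)}\ln d)=o(1)$. Uniformly in $m>d^a$ we have $\varrho(m)=o(1/\ln d)$, so each remaining summand is $o(d^{-2})$. Hence $\epsilon_d\to0$.

If $\pk{\vk X_1\notin A}>\tau/d$, enlarge $A$ to a Borel set whose complement has probability exactly $\tau/d$. This is possible because the law of $\vk X_1$ has no atoms. It shows that both probabilities in the statement are at most $e^{-\tau}+\epsilon_d$. Let $d\to\infty$ and then $\tau\to\infty$.
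\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{P1}]
a) Let $r=n$ and $u_1=u_2=u$, where $\Phi(u)^n=1/2$. Consider $n$ independent standard normal pairs whose correlation $\sigma_n$ satisfies $(1-\sigma_n)\ln n\to\theta^2$ with $\theta>0$. By the theorem of H\"usler and Reiss \cite{HR}, the probability that both coordinatewise maxima are at most $u$ tends to $4^{-\Phi(\theta)}$. Take $\sigma^{(1)}_{12}=1-1/\ln n$ and $\sigma^{(0)}_{12}=1-2/\ln n$. Then $\big\||D_{12}|\big\|_{12}=1-\bar\rho_{12}=1/\ln n$ for large $n$, while $\DUR\to4^{-\Phi(1)}-4^{-\Phi(\sqrt2)}>0$.

b) Let $n=4m+1$, $r=2m+1$ and $\vk u=\vk0$. Let $\vk\xi,\vk\eta$ be independent standard normal vectors in $\R^2$, and put $\vk\xi'=\sqrt{1-\varepsilon^2}\vk\xi+\varepsilon\vk\eta$, where $\varepsilon=c/n$ and $c>0$ is chosen below. With $\vk e(s)=(\cos s,\sin s)^\top$, define
\[
X_{1j}=\vk e\Big(\frac{2\pi j}n\Big)^{\!\top}\vk\xi,\qquad
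X_{2j}=\vk e\Big(\frac{2\pi j}n+\frac\pi{2n}\Big)^{\!\top}\vk\xi',\qquad
X_{3j}=-\xi_1,\qquad X_{4j}=-\eta_2.
\]
The array $\Y$ has the same first three rows, and its fourth row repeats one independent $N(0,1)$ variable. Only the covariances between rows $2$ and $4$ differ, and $\|D_{24}\|_{24}=\bar\rho_{24}=\varepsilon$.

Let $\theta,\theta'$ be polar angles of $\vk\xi,\vk\xi'$ with $|\theta'-\theta|\le\pi$. The number of positive entries in the first row equals the number of integers at distance less than $m+1/4$ from $n\theta/(2\pi)$. It is $2m+1$ if $\cos n\theta>0$ and $2m$ if $\cos n\theta<0$. Hence, up to null sets,
\[
\{X_{1(r)}\le0\}=\{\cos n\theta\le0\},\qquad\{X_{2(r)}\le0\}=\{\sin n\theta'\le0\}.
\]
Almost surely $n(\theta'-\theta)\to c\tau$, where $\tau=(\xi_1\eta_2-\xi_2\eta_1)/|\vk\xi|^2$ is integrable. By the Riemann--Lebesgue lemma, $(n\theta\bmod2\pi,\vk\xi,\vk\eta)$ converges in law to $(\omega,\vk\xi,\vk\eta)$, with $\omega$ uniform on $[0,2\pi)$ and independent of $(\vk\xi,\vk\eta)$. Since $\pk{\cos\omega\le0,\ \sin(\omega+s)\le0}=\frac14+\frac1{2\pi}\arcsin(\sin s)$, we get
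\[
\DUR\to\ell(c):=\frac1{2\pi}\E\Big[\arcsin(\sin c\tau)\,\ind\{\xi_1\ge0\}\big(\ind\{\eta_2\ge0\}-\tfrac12\big)\Big].
\]
By dominated convergence, $\ell(c)/c\to\frac1{2\pi}\E[(\xi_1)_+/|\vk\xi|^2]\,\E(\eta_2)_+>0$ as $c\downarrow0$. Thus $\ell(c)>0$ for a sufficiently small fixed $c$.
\end{proof}

\end{document}
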